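\documentclass[11pt,a4paper,aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\pa}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dg}{\dagger}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{On the duality in Lorentz-breaking planar theories with operators of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the duality between the self-dual and Maxwell-Chern-Simons models to Lorentz-breaking quadratic actions with operators of arbitrary dimension. A theory of one gauge field is shown to have a local dual without gauge symmetry if and only if its Chern-Simons coefficient is nonzero. If the theory is also ghost-free, the dual can be written with a single vector field, while in general four components are sufficient and may be necessary. The propagators are then used to classify all the ghost-free and causal dual pairs. Up to local duality they are determined by an effective metric and an integer spin, and we construct a pair for every integer. The known CPT-even models are those of spin $\pm1$.
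\end{abstract}

\maketitle

\section{Introduction}

Planar electrodynamics admits Lorentz-breaking operators of arbitrarily high mass dimension \cite{FRS,LRSF}. Every local, translation invariant and gauge invariant quadratic action for one Abelian field in three dimensions can be written (see the appendix) as
\be
\label{mcs}
{\cal L}_{MCS}=\frac{\kappa}{2}A_aF^a-\frac12F^aM_{ab}(\pa)F^b,\qquad F^a=\varepsilon^{abc}\pa_bA_c,
\ee
where $\kappa$ is a constant and $M$ is a polynomial in the derivatives. The corresponding model without gauge symmetry is
\be
\label{sd}
{\cal L}_{SD}=-\frac12\varepsilon^{abc}f_a\pa_bf_c+\frac12f_ah^{ab}(\pa)f_b,
\ee
with $h$ polynomial as well. For $\kappa=1$, $h=m\eta$ and $M=h^{-1}$, where $\eta={\rm diag}(1,-1,-1)$, these are the usual Maxwell-Chern-Simons (MCS) \cite{DJT} and self-dual (SD) \cite{TPN} models.

The equivalence of the two usual models was proved with a master action in \cite{DJ}. The gauge embedding method later extended it to dynamical matter \cite{AINRW} and to Lorentz invariant higher-derivative models \cite{BMNRW}. It is also known that the two sides differ by a pure Chern-Simons theory, which carries no local degree of freedom \cite{AR,PS,Dal}.

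When Lorentz symmetry is broken, the duality has been established for particular deformations. They include CPT-odd couplings \cite{AFNP,LV24} and very special relativity \cite{BM}. The work closest to the present one is that of Ba\^eta Scarpelli, Ribeiro, Nascimento and Petrov \cite{SRNP}. These authors proved the duality for a constant invertible tensor $h$, and examined unitarity and causality for $h=m(\eta-\beta bb)$, with $b$ purely timelike or purely spacelike. For higher-derivative gauge theories, unitarity and causality have likewise been studied model by model \cite{ANPRS,LRSF}. General consequences of causality for dispersion relations are known \cite{BE,CMM,PaS}, but a dispersion relation does not determine a theory up to duality.

Two questions are therefore left. The first is whether (\ref{mcs}) has a local SD dual at all, since $h=M^{-1}$ is in general nonlocal and may not exist. The second is which of these theories are consistent, and how many of them are really different.

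In this paper we answer these questions with no bound on the number of derivatives and no expansion in the Lorentz-breaking coefficients. Duality will mean an exact and local change of variables, in the sense defined in section II. We obtain the following results.

(i) The theory (\ref{mcs}) has a local dual without gauge symmetry if and only if $\kappa\neq0$. Four field components always suffice, and there are theories for which three do not.

(ii) Every ghost-free theory (\ref{mcs}) with $\kappa\neq0$ is locally dual to a model (\ref{sd}) with a single vector field, whether or not $M$ has a local inverse.

(iii) If such a theory is also causal and propagates a mode, its dispersion relation is exactly $g^{ab}p_ap_b=1$, with $g$ constant. For nondegenerate $g$ there is precisely one further invariant of local duality, an integer $s$, which is the spin under a hidden Lorentz symmetry. Every integer occurs. For degenerate $g$ there is a single class.

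(iv) Conversely, a ghost-free and causal model (\ref{sd}) without gauge symmetry is locally dual to a theory of one gauge field if and only if it is massive and propagates at most one mode.

The ghost-free models of \cite{SRNP} belong to the classes $s=\pm1$. To our knowledge the other classes have not been realized before as MCS theories.

The plan of the paper is as follows. In section II we define local duality and discuss the gauge embedding. In section III we construct the dual models from a master action. In section IV we study the propagators and obtain the classification. Section V contains the concluding remarks, and some technical proofs are given in the appendix, section VI.

\section{Gauge embedding}

Let $R$ be the ring of real polynomials in $\pa_0,\pa_1,\pa_2$. For a matrix over $R$ we write $X^\dg(\pa)=X^T(-\pa)$, and we call a polynomial even or odd if $a^\dg=a$ or $a^\dg=-a$. Up to total derivatives, a quadratic Lagrangian for real bosonic fields on $\mathbb{R}^3$ is $\frac12\phi^TK\phi$, with $K^\dg=K$. For $\pa_a=-ip_a$ and real $p=(E,\kk)$, the wave operator $K$ is a Hermitian matrix. In terms of the curl $Sv=\pa\times v$, which satisfies $S^\dg=S$, the wave operators of (\ref{mcs}) and (\ref{sd}) are
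\be
\label{ops}
{\cal O}=\kappa S-SMS,\qquad K=-S+h,
\ee
with $M^\dg=M$ and $h^\dg=h$.

We say that $K$ is \emph{gauge-free} if $\det K$ is not the zero polynomial, and \emph{massive} if $\det K(0)\neq0$. A matrix is \emph{unimodular} if its determinant is a nonzero constant, so that its inverse is again a differential operator. Fields whose diagonal block $U$ is unimodular are auxiliary, in the general sense of \cite{DGH}. A local shift decouples them:
\be
\label{schur}
\begin{pmatrix}K&Y\\Y^\dg&U\end{pmatrix}\longrightarrow(K-YU^{-1}Y^\dg)\oplus U .
\ee

Two theories $K_1$ and $K_2$ will be called \emph{locally dual} if
\be
\label{dual}
X^\dg(K_1\oplus U_1\oplus{\cal S}_1)X=K_2\oplus U_2\oplus{\cal S}_2 ,
\ee
where $X$, $U_1=U_1^\dg$ and $U_2=U_2^\dg$ are unimodular, and ${\cal S}_1,{\cal S}_2$ are direct sums, possibly empty, of operators $\pm S$. Thus the actions differ only by auxiliary fields, pure Chern-Simons fields and a local redefinition with a local inverse. This is the relation provided by the master action of \cite{DJ}. It holds off shell and has a constant Jacobian, so it can be used in the functional integral.

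For the SD model, gauge embedding gives \cite{SRNP}
\be
K-Kh^{-1}K=S-Sh^{-1}S .
\ee
This is local when $h$ is unimodular, but not in general. One may use $K(0)$ in the place of $h$, as was done for Lorentz invariant models in \cite{BMNRW}. The result, $-KK(0)^{-1}[K-K(0)]$, is gauge invariant when $K-K(0)$ is, but the last factor in general brings poles of its own.

A local embedding is easy to find if many gauge fields are allowed. Let $K$ be massive, and write $K-K(0)=\sum_c\pa_cY_c$ with $Y_c^\dg=-Y_c$. For each component $\phi_i$ and each cyclic permutation $(a,b,c)$, form the vector with components $f_a=\phi_i$, $f_b=\frac12(Y_c\phi)_i$ and $f_c=0$. Call $V\phi$ the collection of these vectors, and let ${\cal S}$ act as $S$ on each one. Then $K=K(0)-V^\dg{\cal S}V$, and hence
\be
A^T{\cal S}A-2A^T{\cal S}V\phi+\phi^TK(0)\phi=(A-V\phi)^T{\cal S}(A-V\phi)+\phi^TK\phi .
\ee
On the left side $\phi$ is auxiliary, and its elimination gives the MCS-like operator ${\cal S}-{\cal S}VK(0)^{-1}V^\dg{\cal S}$. For the model (\ref{sd}) this uses nine gauge fields. In the rest of the paper we require that there be only one, as in the usual duality.

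\section{Master action approach}

\subsection{Elimination of the gauge symmetry}

Let $\kappa\neq0$. By rescaling $A$ and, if necessary, reflecting a spatial axis, we set $\kappa=1$. In order not to invert $M$, we introduce two vector fields, $f$ and $q$, in the master Lagrangian
\be
\label{master}
{\cal L}_M=\frac12A\cdot SA+f\cdot(q-SA)-\frac12q\cdot Mq .
\ee
In terms of $q'=q-SA$ and $f'=f-MSA-\frac12Mq'$, it equals ${\cal L}_{MCS}+f'\cdot q'$. In terms of $\tilde A=A-f$, it equals
\be
\label{G}
{\cal L}_M=\frac12\tilde A\cdot S\tilde A+\frac12(f,q)\,G\begin{pmatrix}f\\q\end{pmatrix},\qquad
G=\begin{pmatrix}-S&1\\1&-M\end{pmatrix}.
\ee
We have
\be
\label{Delta}
\det G=-\Delta,\qquad\Delta=\det(1-SM),
\ee
where $\Delta$ is even and $\Delta(0)=1$. Therefore $G$ is a massive gauge-free dual of (\ref{mcs}).

The Chern-Simons term has the same form in all positively oriented linear coordinates. We denote by $x,y,z$ the three \emph{derivatives} in such coordinates, and label vector components with the same letters, so that
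\be
S=\begin{pmatrix}0&-z&y\\z&0&-x\\-y&x&0\end{pmatrix}.
\ee
Since $S_{zz}=0$, the block of $G$ belonging to $f_z$ and $q_z$ has determinant $-1$. Eliminating it by (\ref{schur}), we obtain a dual with four components. In the appendix we show that no gauge-free dual exists for $\kappa=0$, and we give a theory that needs all four components. This is the result (i).

\subsection{Reduction to a single vector field}

Let us suppose that there is a real line through the origin of momentum space on which the restriction of $\Delta$ satisfies one of the conditions
\be
\label{cond}
\begin{array}{l}
\mbox{(a) its degree is at most two;}\\
\mbox{(b) its zeros are simple, and none of them is at a real momentum.}
\end{array}
\ee
We will see in section IV that every ghost-free theory satisfies (a). We choose the coordinates so that the line is $x=y=0$.

One more auxiliary field is needed. A column $v=(f,q)\in R^6$ can be specified by $f$ and $u=q-Sf$, and we have
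\be
Gv=(u,\,f-Mq),\qquad Q(v)\equiv v^\dg Gv=-f^\dg Sf+f^\dg q+q^\dg f-q^\dg Mq .
\ee
We look for a solution of
\be
\label{goal}
u_z=0,\qquad Q(v)=c,
\ee
with $c$ a nonzero constant. We first find it on the line, and then extend it.

Put $x=y=0$ and $u_y=u_z=0$, so that $q=(q_x,zf_x,0)$ and $u_x=q_x+zf_y$. Then $Q$ depends only on $(f_x,q_x)$, through the matrix
\be
\label{B}
B(z)=\begin{pmatrix}z^2M_{yy}&1+zM_{yx}\\1-zM_{xy}&-M_{xx}\end{pmatrix},\qquad\det B=-\Delta|_{x=y=0}.
\ee
Any column with coprime entries in $\mathbb{R}[z]$ is the first vector of a basis of unit determinant. In a given basis we denote the entries $B_{11},B_{12},B_{22}$ by $a,b,d$. There are two possibilities.

Suppose first that $B$ has a nonzero null column, that is, one with $Q=0$. We can then take $a=0$, so that $bb^\dg=\Delta$. The polynomials $b$ and $b^\dg$ are coprime. In case (a) this follows from $\deg b\leq1$ and $b(0)\neq0$, and in case (b) from the simplicity of the zeros. Write $1-d=\mu_1b+\mu_2b^\dg$ and set $\mu=\frac12(\mu_1^\dg+\mu_2)$. The column $(\mu,1)$ gives
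\be
Q=\mu^\dg b+b^\dg\mu+d=1 .
\ee
A null column exists whenever $\Delta$ has no zero at a real momentum of the line. Indeed, collecting the zeros with ${\rm Re}\,z>0$ gives a real polynomial $\theta$ with $\Delta=\theta\theta^\dg$. If $a\neq0$, the column $(\theta-b,a)$ has $Q=a(\theta\theta^\dg+\det B)=0$. This settles case (b).

Suppose now that there is no null column, so that we are in case (a). Choose the basis so that $\deg a$ is minimal. By adding a multiple of the first basis vector to the second, we obtain $\deg b<\deg a$. Since $\deg d\geq\deg a$,
\be
2\geq\deg\Delta=\deg a+\deg d\geq2\deg a .
\ee
The polynomial $a$ is even, so it is a nonzero constant $c$.

In both cases we have found $(f_x,q_x)$ with $Q=c\neq0$. At $z=0$ this equation reads $q_x(2f_x-M_{xx}q_x)=c$, so we can rescale the solution to have $q_x(0)=1$. Taking $f_y=(1-q_x)/z$ and $f_z=0$, we obtain a column $\bar f(z)$ which solves (\ref{goal}) on the line, with $u=(1,0,0)$.

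We now restore $x$ and $y$. Let $v_0$ be given by $f=\bar f(z)$ and $u=(1,y,0)$. Since $Q(v_0)$ is even, it equals $c(1+2y\tau)$ modulo the ideal $(x,y^2)$, for some odd polynomial $\tau(z)$. Define $v_1$ by
\be
f=(1-y\tau)\bar f,\qquad u=(1-y\tau,\;y+x\tau,\;0).
\ee
Modulo the same ideal, $v_1=(1-y\tau)v_0$, and the factor $1-y\tau$ is even. Consequently,
\be
\label{v1}
Q(v_1)=c+x\xi+y^2\zeta,\qquad\pa\cdot u=x+y^2,
\ee
with $\xi$ odd and $\zeta$ even. The remaining terms are removed by adding a gradient to $f$. The column $\nu$ with $f=\pa$ and $q=0$ has $u=0$, $Q(\nu)=0$ and $\nu^\dg Gv_1=-(x+y^2)$. Hence
\be
Q(v_1+\chi\nu)=Q(v_1)-\chi^\dg(y^2+x)-\chi(y^2-x).
\ee
For $\chi=\frac12(\zeta-\xi)$, the column $v=v_1+\chi\nu$ solves (\ref{goal}) exactly.

Let $V$ be the $6\times3$ matrix whose columns $(f,q)$ are $(e_z,0)$, $(0,e_z)$ and $v$, where $e_z=(0,0,1)$. Then
\be
\label{U}
U=V^\dg GV=\begin{pmatrix}0&1&0\\1&*&*\\0&*&c\end{pmatrix},\qquad\det U=-c .
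\ee
Thus $VU^{-1}V^\dg G$ is a polynomial projector, and $R^6$ is the direct sum of $VR^3$ and its $G$-orthogonal complement. By the Quillen-Suslin theorem \cite{QS}, every direct summand of $R^n$ has a basis. Appending a basis of the complement to $V$, we obtain a unimodular $X$ with
\be
\label{three}
X^\dg GX=U\oplus K,
\ee
where $K$ is a $3\times3$ operator and $\det K\propto\Delta$. We have shown that \emph{under either of the conditions (\ref{cond}), the theory (\ref{mcs}) is locally dual to a gauge-free theory of a single vector field.}

These changes of variables do not involve matter fields, so they remain valid when any matter action depending on $A=\tilde A+f$ is added. For a coupling $A\cdot j$, the elimination of the auxiliary fields leaves $\tilde A\cdot j$, a local coupling of $j$ to the dual vector, and a local Thirring-like term. For a magnetic coupling, $j=SJ$, the shift $\tilde A\to\tilde A-J$ also decouples the Chern-Simons field.

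\section{Propagators and structure of the poles}

To decide which of these theories are equivalent, we need more than the position of the poles. We use the standard description of linear field equations by modules \cite{Oberst}. For an $n\times n$ wave operator $K$, a column $j\in R^n$ defines a local observable $j^\dg\phi$. It is gauge invariant when $j=Kv$ for some column $v$ of rational functions, and it vanishes on shell when $v$ can be taken polynomial. Let $T$ be the $R$-module of gauge invariant columns modulo $KR^n$, and put
\be
\lambda(j',j)=j'^\dg v\quad\mbox{modulo }R .
\ee
Up to a factor $i$, this is the saturated propagator without its contact terms. For gauge-free $K$ we simply have $T=R^n/KR^n$ and $\lambda(j',j)=j'^\dg K^{-1}j$.

Auxiliary fields have $T=0$. So does a Chern-Simons field, since a polynomial column with $\pa\cdot j=0$ is the curl of a polynomial column. Hence $(T,\lambda)$ is an invariant of local duality. For the gauge theory it can be computed from
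\be
\label{Ginv}
G^{-1}=\begin{pmatrix}M&1\\1&0\end{pmatrix}+\begin{pmatrix}M\\1\end{pmatrix}\Pi\begin{pmatrix}M&1\end{pmatrix},\qquad\Pi=(1-SM)^{-1}S .
\ee
On shell $q=F$ and $f=Mq$. Thus $T$ is generated by the components of $F$, whose propagator is $i\Pi$.

For gauge-free theories this invariant is complete. The corresponding fact is classical for quadratic forms and their linking forms \cite{Wall,Ranicki}, and here it can be proved with a master action. Suppose that $K_1$ and $K_2$ have isomorphic pairs $(T,\lambda)$. Their determinants are proportional, because each generates the zeroth Fitting ideal of $T$, which does not depend on the presentation. The isomorphism is given by a polynomial matrix $Y$ such that
\be
\label{iso}
Y^\dg K_2^{-1}Y=K_1^{-1}+C,
\ee
with $C=C^\dg$ polynomial. Consider the wave operator
\be
\label{master2}
\begin{pmatrix}K_2&Y&0\\Y^\dg&C&1\\0&1&0\end{pmatrix}.
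\ee
The block formed by its last two rows and columns is unimodular, and eliminating it leaves $K_2$. The block formed by the first two has determinant $\pm\det K_2/\det K_1$, because $C-Y^\dg K_2^{-1}Y=-K_1^{-1}$. It is therefore unimodular too, and eliminating it leaves $K_1$. Hence \emph{two gauge-free theories are locally dual if and only if their pairs $(T,\lambda)$ are isomorphic.}

We call a gauge-free theory \emph{ghost-free} if, for generic real $\kk$, every pole $E_0$ of $K^{-1}(E,\kk)$ is real, nonzero and simple, and $E_0$ times its residue is positive semidefinite. Generic means outside the zeros of some nonzero polynomial. These are the tree-level conditions of unitarity and positive energy in the given frame. We say that there is \emph{at most one mode} if $\det K$ has degree at most two in $E$.

We call the theory \emph{causal} if $K$ has a retarded Green function supported in a forward cone of some finite speed. The stronger demand that this speed be at most one is discussed below. The operator $K$ has such a Green function exactly when $\det K$ has one. In one direction we apply the adjugate of $K$. In the other, we take the determinant of the Green function in the convolution algebra of distributions supported in the cone.

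By (\ref{iso}) and the proportionality of the determinants, all these properties are invariant under local duality. For the gauge theory they refer to its dual $G$.

\subsection{Self-dual model}

Let $K$ be massive, ghost-free and causal, with at most one mode. It may be the operator of (\ref{sd}), but the number of components plays no role. Put $\Delta=\det K/\det K(0)$.

G{\aa}rding's theorem \cite{Gar} implies that if a scalar operator with constant coefficients has a Green function supported in a forward cone of finite speed, then its total degree equals its degree in $\pa_0$. Since $\Delta$ is even, there are two possibilities. Either $\Delta=1$, and all the fields are auxiliary, or
\be
\label{disp}
\Delta=1+g^{ab}\pa_a\pa_b=1-g^{ab}p_ap_b,\qquad g^{00}\neq0 .
\ee
We consider the second case. The gradient of $\Delta$ vanishes nowhere on the complex surface $\Delta=0$. As $d\det K={\rm tr}(\adj K\,dK)$, it follows that $K$ has corank one, and the polynomial matrix $W=\Delta K^{-1}$ has rank one, at every point of this surface.

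Reality of the poles for small $\kk$ requires $g^{00}>0$. The discriminant of $\Delta$ in $E$ is $4g^{00}$ plus a quadratic form in $\kk$, and this form must be nonnegative. There are thus two distinct real roots, $E_+>E_-$, for all $\kk$. The residues there are $\mp W/[g^{00}(E_+-E_-)]$. A Hermitian matrix of constant rank one keeps its sign along each branch, and the behavior near $\kk=0$ fixes $W\leq0$ on both. Absence of ghosts then requires $E_+>0>E_-$, that is $\Delta(0,\kk)>0$, for generic $\kk$. Altogether,
\be
\label{healthy}
g^{00}>0,\qquad g^{ij}k_ik_j\leq0\ \mbox{ for all }\kk,\qquad W\leq0\ \mbox{ on the real mass shell}.
\ee
Conversely, (\ref{disp}) and (\ref{healthy}) imply that the theory is ghost-free. It is also causal, because $\Delta$ is then a Klein-Gordon operator in three or fewer variables. The front velocities are the limits of $E_\pm/|\kk|$ for large $\kk$. Signals therefore stay within the usual light cone if and only if
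\be
\label{lum}
g^{ab}p_ap_b\geq0\quad\mbox{whenever}\quad\eta^{ab}p_ap_b=0 .
\ee

It remains to find the possible pairs $(T,\lambda)$. The module $T$ is annihilated by $\Delta$, so it is a module over $\bar R=R/(\Delta)$, the coordinate ring of a smooth surface. Since $K$ has corank one everywhere on that surface, $T$ is locally free of rank one. The form $w=\Delta\lambda$ is Hermitian, with values in $\bar R$. Its values generate the unit ideal, because $W$ vanishes nowhere. By (\ref{healthy}), $g$ has exactly one positive eigenvalue, and we distinguish two cases.

\subsubsection{$g^{ab}$ degenerate}

In suitable coordinates $\Delta=1+xz$ or $\Delta=1+z^2$. Then $\bar R=\mathbb{R}[x,x^{-1},y]$ or $\bar R=\mathbb{C}[x,y]$. Both rings have unique factorization, so $T\cong\bar R$, and $w(1,1)$ is an even unit. It has the form $cx^{2l}$ in the first case and $c$ in the second, with $c$ real. Rescaling the generator by a unit gives $w(1,1)=\pm1$, and (\ref{healthy}) selects the minus sign. The theory is thus locally dual to the scalar field with wave operator $K_0=-\Delta$.

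\subsubsection{$g^{ab}$ nondegenerate}

We fix positively oriented coordinates in which
\be
\label{quadric}
\Delta=1+xz-y^2 .
\ee
For $g=\eta/m^2$ one can take $x=(\pa_0+\pa_1)/m$, $y=\pa_2/m$ and $z=(\pa_0-\pa_1)/m$. The plane $x=0$ meets the surface in two lines, whose ideals in $\bar R$ satisfy
\be
P=(x,y-1),\qquad P^\dg=(x,y+1),\qquad PP^\dg=(x).
\ee
The ring $\bar R[1/x]=\mathbb{R}[x,x^{-1},y]$ has unique factorization, and its units are the monomials $cx^l$. Hence the class group of $\bar R$ is generated by $P$ and $P^\dg$, and the only relation is that $PP^\dg$ is principal (\cite{Har}, section II.6). It also follows that the units of $\bar R$ are constants. Therefore $T$ is isomorphic to the fractional ideal $P^l$ for a unique integer $l$.

A sesquilinear form on $P^l$ is $w(j',j)=\omega j'^\dg j$, with $\omega$ in the field of fractions of $\bar R$. Its values generate $\omega(PP^\dg)^l=(\omega x^l)$, so that $\omega=cx^{-l}$ with $c$ real. Hermiticity requires $\omega^\dg=\omega$, and so $l$ is even. We arrive at
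\be
\label{class}
T=P^{2s},\qquad w(j',j)=c\,\frac{j'^\dg j}{x^{2s}},\qquad s\in\mathbb{Z}.
\ee
The modulus of $c$ is changed by a constant rescaling, and its sign is fixed by (\ref{healthy}). We conclude that \emph{two of these theories are locally dual if and only if they have the same $g$ and the same $s$.}

The integer $s$ is a spin. The generators $\psi=(x,y-1)^T$ of $P$ satisfy
\be
\psi=\Gamma\psi,\qquad\Gamma=\begin{pmatrix}y&-x\\z&-y\end{pmatrix},\qquad\Gamma^2=-g^{ab}\pa_a\pa_b,
\ee
which is the Majorana equation for the metric $g$. There are no further relations, since $\det(1-\Gamma)=\Delta$ and this equation already defines a locally free module of rank one. For $s>0$, the power $P^{2s}$ is then the module of a totally symmetric multispinor $\psi_{\alpha_1}\cdots\psi_{\alpha_{2s}}$ which obeys this equation in each index. This is the Bargmann-Wigner field of spin $s$ \cite{BW}. The form (\ref{class}) is its covariant propagator numerator, being a product of the Majorana numerators
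\be
\frac{\psi_\alpha^\dg\psi_\beta}{x}=-\begin{pmatrix}x&y-1\\y+1&z\end{pmatrix}_{\alpha\beta}.
\ee
For $s<0$ we use $P^{-1}\cong P^\dg$, whose generators obey $\psi=-\Gamma\psi$ and carry the opposite spin. Thus the Lorentz group of $g$ acts on the local observables and preserves their correlation functions, up to contact terms.

We will need a rule to read off $s$. Take any generators of $T$, and let $W_{ab}$ be the matrix of $w$. Let $n\geq1$ and $\sigma=\pm1$, and suppose that for some $a$ and $b$
\be
\label{rule}
W_{aa}={\rm const}\cdot x^{2n}\neq0,\qquad W_{ab}\big|_{x=0,\;y=-\sigma}\neq0 .
\ee
By (\ref{class}), the ideal $I$ generated by row $a$ is isomorphic to $T$, and $II^\dg=(W_{aa})=(x^{2n})$. Hence $I=P^i(P^\dg)^{2n-i}$ with $0\leq i\leq2n$. The second condition excludes the factor $(x,y+\sigma)$. So $I=(x,y-\sigma)^{2n}$, and $s=\sigma n$.

Let us show that all values occur. For $s=0$ we have $K_0=-\Delta$. For $s=\sigma n$ we define
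\be
\label{ard}
\alpha=\frac12(-x^2)^{n-1},\qquad r=\sum_{l=0}^{2n-1}\binom{1/2}{l}(xz)^l,\qquad d=\frac{1+xz-r^2}{\alpha x^2}.
\ee
Since $r$ is a truncation of the series of $\sqrt{1+xz}$, the function $d$ is an even polynomial. The operator
\be
\label{Ks}
K_s=\begin{pmatrix}-\alpha x^2&r+\sigma y\\r-\sigma y&d\end{pmatrix}
\ee
has determinant $-\Delta$, and the second row of $W$ is $(r-\sigma y,\ \alpha x^2)$. It satisfies (\ref{rule}). On the real mass shell $x$ is imaginary and nonzero, so $W_{22}=-\frac12(-x^2)^n<0$ and (\ref{healthy}) holds. Thus $K_s$ is ghost-free and causal, and has spin $s$.

\subsection{Maxwell-Chern-Simons model}

Consider now any ghost-free theory (\ref{mcs}) with $\kappa=1$, not necessarily causal. We first show that it has at most one mode. The matrix $G(0)$ has three positive and three negative eigenvalues, and so does $G(0,\kk)$ for small $\kk$. On the other hand, $G$ never has more than four positive eigenvalues at a real $p\neq0$. Indeed, $Q$ vanishes on the two-dimensional space where $q=0$ and $f$ is a complex combination of $p$ and one other real vector.

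Fix a small generic $\kk$. Let $E_0$ be a zero of $\Delta$, and let $Z$ be the residue of $G^{-1}$ there. Expanding $G^{-1}G=GG^{-1}=1$ around the simple pole, we find that the range of $Z$ is the kernel of $G(E_0)$, and that
\be
Z\,\frac{\pa G}{\pa E}\bigg|_{E_0}Z=Z .
\ee
So $\pa G/\pa E$ is definite on this kernel, with the sign of $E_0$. As $|E|$ increases, the vanishing eigenvalues pass linearly from negative to positive values, and their number is the multiplicity of the zero. The number of positive eigenvalues starts at three and cannot exceed four. There is thus at most one zero, counted with multiplicity, on each half of the real axis. As there are no other zeros,
\be
\label{onemode}
\deg_E\Delta\leq2 .
\ee

Condition (a) in (\ref{cond}) therefore holds on the line $\kk=0$, and (\ref{three}) gives a dual with a single vector field. We show in the appendix that it can be normalized to the form (\ref{sd}) with $h=m\eta+O(\pa^2)$. This is the result (ii).

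If the theory is also causal, the preceding subsection applies to $G$. What remains is to realize every class with one gauge field.

\subsubsection{Spin zero}

Let $g$ be any tensor allowed by (\ref{healthy}), degenerate or not, and let $e\neq0$ be real with $g^{ab}e_ae_b=0$. A quadratic form which vanishes at $e$ lies in the ideal generated by the components of $e\times\pa$. So $g^{ab}\pa_a\pa_b=2\ell\cdot(e\times\pa)$ for some column $\ell$ linear in the derivatives. The column $a=e+\ell$ obeys $a^\dg Sa=g^{ab}\pa_a\pa_b$. For $M=-aa^\dg$ we obtain
\be
\Delta=1+a^\dg Sa,\qquad\Pi=S-\frac{(Sa)(Sa)^\dg}{\Delta}.
\ee
The conditions (\ref{healthy}) hold, and $w(a,a)=-1$. Hence $a$ generates $T$, and the theory is dual to a scalar field. For the form (\ref{quadric}) one can take
\be
\label{spin0}
{\cal L}=\frac12A\cdot F+\frac12\Big(F^z-\frac12yF^x-\frac12zF^y\Big)^2 .
\ee
Here $M$ has rank one, so the prescription $h=M^{-1}$ does not apply.

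\subsubsection{Nonzero spin}

For $s=\sigma n$, with the polynomials (\ref{ard}), we define the even polynomials
\be
\rho=r-\sigma\alpha xz,\qquad\delta=d+2\sigma z\,\frac{r-1}{x}-\alpha z^2,
\ee
and the gauge theory
\be
\label{spins}
{\cal L}_s=\frac12A\cdot\rho F-\sigma F^xF^z+\frac12F^y\alpha F^y+\frac12F^z\delta F^z .
\ee
Its wave operator is
\be
{\cal O}_s=\rho S+SNS,\qquad N=\begin{pmatrix}0&0&-\sigma\\0&\alpha&0\\-\sigma&0&\delta\end{pmatrix},
\ee
and $\kappa=\rho(0)=1$. The operator $1-SM$ acts as $\rho+SN$ on the two-dimensional range of $S$, and as the identity on the quotient. On this range $SN$ has zero trace and determinant $\pa^T(\adj N)\pa$. It follows that
\be
\Delta=\rho^2-y^2+\alpha x(x\delta+2\sigma z)=1+xz-y^2,\qquad\Pi=\frac{\rho S-SNS}{\Delta}.
\ee
Two entries of $W=\Delta\Pi$ are
\be
W_{zz}=\alpha x^2,\qquad W_{zx}=-\rho y+\sigma y^2-\alpha xz .
\ee
The first is negative on the real mass shell, so the theory is ghost-free and causal. The second equals $2\sigma$ at $x=0$, $y=-\sigma$. By (\ref{rule}), \emph{the gauge theory (\ref{spins}) has spin $s$ and is locally dual to (\ref{Ks}).} This completes the proof of (iii).

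We have also proved (iv). A massive, ghost-free and causal model with at most one mode is dual to one of the gauge theories just constructed, or to the pure Chern-Simons theory if $\Delta=1$. In the other direction, a ghost-free and gauge-free dual of (\ref{mcs}) is massive and has at most one mode, by (i), (\ref{Delta}) and (\ref{onemode}).

Let us finally locate the models of \cite{SRNP}. For a constant invertible $h$ and $M=h^{-1}$, one has $g=h/\det h$. This tensor determines $M$ up to a sign. For $s=1$ our formulas give $\rho=1$, $\alpha=1/2$ and $\delta=0$, so (\ref{spins}) is precisely the model with $\det h>0$. The other sign reverses $W_{zz}$ and gives a ghost. Hence the model is ghost-free and causal if and only if $h^{00}>0$ and $h^{ij}$ is negative semidefinite. It then has $s=1$, and its mirror image has $s=-1$.

For $h=m(\eta-\beta bb)$, with $m>0$, $\beta b^2\neq1$ and $b\neq0$ of any direction and size, these conditions are
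\be
\beta b_0^2<1,\qquad1+\beta\,\mathbf{b}^2\geq0 .
\ee
By (\ref{lum}), signals stay within the usual light cone exactly when $\beta\leq0$. For $\beta>0$ the front velocity is finite but exceeds one in some direction, however small $b$ is.

\section{Concluding remarks}

We have extended the SD/MCS duality from a constant Lorentz-breaking tensor to all local quadratic actions for one gauge field. A gauge-free dual exists exactly when the Chern-Simons term is present. In the absence of ghosts it can be written with a single vector field, while a theory with ghosts may need a fourth component. The duality is a local change of variables, and so it also holds in the presence of matter.

The ghost-free and causal theories have been classified completely. All the higher-derivative coefficients reduce to an effective metric and one integer. The hidden Lorentz symmetry is expected for constant $h$, where it follows from a change of coordinates, as in the nonbirefringent photon sector \cite{KM}. For $s\neq\pm1$ no local redefinition leads back to the usual MCS theory, although the dispersion relation may be the same. Locality is essential for this distinction, since a spatially nonlocal map already turns the usual MCS action into that of a scalar \cite{DJT}.

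These statements concern polynomial Lagrangians taken as exact. They do not restrict a truncated derivative expansion whose ghosts lie above its cutoff. We have not classified the ghost-free theories with infinite propagation speed, nor the theories with several gauge fields, whose mass shell need not be a quadric.

\section{Appendix}

\emph{The general gauge invariant action.} We use the exactness of the Koszul complex: for $v\in R^3$, $\pa\cdot v=0$ implies $v=Sv'$, and $Sv=0$ implies $v=\chi\pa$, with $v'$ and $\chi$ polynomial. Gauge invariance, ${\cal O}\pa=0$, gives ${\cal O}={\cal O}_1S$. From $\pa^T{\cal O}=0$ we get $\pa^T{\cal O}_1=\rho\,\pa^T$, and hence ${\cal O}_1=\rho+SN$. Averaging ${\cal O}=\rho S+SNS$ with its adjoint, we may take $\rho$ even and $N=N^\dg$. Write $\rho=\kappa+v\cdot\pa$ with $v$ odd. The matrix $[v\times]$ of the vector product with $v$ is self-adjoint and obeys $S[v\times]S=-(v\cdot\pa)S$. This gives (\ref{ops}), with $M=[v\times]-N$.

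\emph{The case $\kappa=0$.} Suppose that (\ref{dual}) holds with $K_1=-SMS$ and $K_2$ gauge-free, and let ${\cal S}_i$ contain $n_i$ Chern-Simons fields. Comparing the coranks of the two sides at generic momentum, we get $n_2\geq n_1+1$. For any wave operator, consider its part of first order in the derivatives, restricted as a form to the kernel of its constant part. A unimodular redefinition $X$ acts on this form only through $X(0)$, so its rank is invariant. On the left side of (\ref{dual}) this rank is $2n_1$, because $SMS$ starts at second order. On the right side it is at least $2n_2$, which is a contradiction.

\emph{A theory which needs four components.} Take ${\cal O}=\rho S$ with
\be
\rho=1+\pa_0^2+\pa_1^2+\pa_2^2=1-|p|^2 ,
\ee
where $|p|$ is the Euclidean norm. This is a higher-derivative Chern-Simons model of the kind considered in \cite{LRSF}, and $\Pi=S/\rho$. Suppose that it has a gauge-free $3\times3$ dual $K$. (A smaller one could be completed with auxiliary fields.) By (\ref{Ginv}), $\rho$ annihilates $T$. So $W=\rho K^{-1}$ is polynomial, and it is invertible for $|p|<1$. By (\ref{iso}), there is a polynomial $Y$ with $Y^\dg WY=S$ on the real sphere $|p|=1$.

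On this sphere $S$ has the eigenvalues $\pm1$, whose eigenlines $L_\pm$ are the circular polarizations. The form $W(p)$ is positive on $Y(p)L_+$ and negative on $Y(p)L_-$. By compactness the same holds for $W(tp)$, with $t$ slightly less than one. Inside the ball $W$ therefore has either exactly one negative or exactly one positive eigenvalue. Assume the first case, the second being analogous.

The negative eigenline of $W$ is a line bundle over the ball, and so it is trivial. The orthogonal projection of $YL_-$ on this eigenline at $tp$ vanishes nowhere, since $W(tp)$ is positive on the orthogonal complement of the eigenline. Hence $L_-$ has a nowhere vanishing continuous section. Its real part is a nowhere vanishing tangent vector field on the sphere, which is impossible.

\emph{Normalization of the dual of a ghost-free theory.} We first check that $c>0$ in (\ref{goal}), the line being $\kk=0$. If $B$ has a null column, this is so by construction. Otherwise $\Delta(E,0)=1-\gamma E^2$ with $\gamma>0$. Fix $E>\gamma^{-1/2}$. For small generic $\kk$ there is a zero of $\Delta$ between $0$ and $E$, so $G(E,\kk)$ has four positive eigenvalues. By continuity, so does $G(E,0)$. On the line, $Q$ vanishes on the plane $q=0$, $f_x=0$. The $G$-orthogonal complement of this plane is $u_y=u_z=0$, and $B$ is the form induced on the quotient. Thus $G$ has two more positive eigenvalues than $B$. It follows that $B$ is positive definite at this $E$, and $c>0$.

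The signatures of $G(0)$ and $U(0)$ are now $(3,3)$ and $(2,1)$, so that of $K(0)$ in (\ref{three}) is $(1,2)$. A constant redefinition gives $K(0)=m\eta$, where the value of $m>0$ is conventional. Write $K=m\eta-S+h_1+O(\pa^2)$, where $h_1$ is linear in the derivatives and hence antisymmetric. The matrix $X_1=-\eta^{-1}h_1/2m$ is traceless. It is therefore a sum of terms $l_i(\pa)J_i$, with $l_i$ linear and $J_i$ constant matrices obeying $J_i^2=0$. The product $X=\prod_i(1+l_iJ_i)$ is unimodular, and $X^\dg KX=m\eta-S+O(\pa^2)$.

\begin{thebibliography}{99}

\bibitem{FRS} M. M. Ferreira Jr., J. A. A. S. Reis and M. Schreck, \emph{Dimensional reduction of the electromagnetic sector of the nonminimal Standard-Model Extension}, arXiv:1905.04401.

\bibitem{LRSF} L. Lisboa-Santos, J. A. A. S. Reis, M. Schreck and M. M. Ferreira Jr., \emph{Nonminimal planar electrodynamics modified by higher-derivative terms}, arXiv:2309.16839.

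\bibitem{DJT} S. Deser, R. Jackiw and S. Templeton, Ann. Phys. {\bf 140}, 372 (1982).

\bibitem{TPN} P. K. Townsend, K. Pilch and P. van Nieuwenhuizen, Phys. Lett. B {\bf 136}, 38 (1984).

\bibitem{DJ} S. Deser and R. Jackiw, Phys. Lett. B {\bf 139}, 371 (1984).

\bibitem{AINRW} M. A. Anacleto, A. Ilha, J. R. Nascimento, R. F. Ribeiro and C. Wotzasek, Phys. Lett. B {\bf 504}, 268 (2001), hep-th/0104152.

\bibitem{BMNRW} D. Bazeia, R. Menezes, J. R. Nascimento, R. F. Ribeiro and C. Wotzasek, \emph{Dual equivalence in models with higher-order derivatives}, hep-th/0210311.

\bibitem{AR} P. J. Arias and A. Restuccia, \emph{Topological sectors of spin 1 theories in 2+1 dimensions}, hep-th/9410134.

\bibitem{PS} E. M. Prodanov and S. Sen, \emph{Equivalence of the self-dual model and Maxwell-Chern-Simons theory on arbitrary manifolds}, hep-th/9801026.

\bibitem{Dal} D. Dalmazi, \emph{Generalized duality between local vector theories in $D=2+1$}, hep-th/0608129.

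\bibitem{AFNP} M. A. Anacleto, C. Furtado, J. R. Nascimento and A. Yu. Petrov, Phys. Rev. D {\bf 78}, 065014 (2008), arXiv:0805.3517.

\bibitem{LV24} \emph{The self-dual Lorentz violating model: quantization, scattering and dual equivalence}, arXiv:2403.10224.

\bibitem{BM} F. M. Belchior and R. V. Maluf, \emph{Duality between the Maxwell-Chern-Simons and self-dual models in very special relativity}, arXiv:2312.00179.

\bibitem{SRNP} A. P. Ba\^eta Scarpelli, R. F. Ribeiro, J. R. Nascimento and A. Yu. Petrov, \emph{On the duality in CPT-even Lorentz-breaking theories}, arXiv:1412.6957.

\bibitem{ANPRS} R. Avila, J. R. Nascimento, A. Yu. Petrov, C. M. Reyes and M. Schreck, \emph{Causality, unitarity, and indefinite metric in Maxwell-Chern-Simons extensions}, arXiv:1911.12221.

\bibitem{BE} J. Bros and H. Epstein, \emph{Microcausality and energy-positivity in all frames imply Lorentz invariance of dispersion laws}, hep-th/0204118.

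\bibitem{CMM} P. Creminelli, M. Mancini and W. P. McBlain, \emph{Microcausality bounds on dispersion laws}, arXiv:2611.17407.

\bibitem{PaS} E. Pajer and B. Salehian, \emph{Microcausality bounds on real dispersion relations}, arXiv:2611.38176.

\bibitem{DGH} A. Dresse, P. Gr\'egoire and M. Henneaux, Phys. Lett. B {\bf 245}, 192 (1990).

\bibitem{QS} D. Quillen, Invent. Math. {\bf 36}, 167 (1976); A. A. Suslin, Soviet Math. Dokl. {\bf 17}, 1160 (1976).

\bibitem{Oberst} U. Oberst, Acta Appl. Math. {\bf 20}, 1 (1990).

\bibitem{Wall} C. T. C. Wall, Bull. London Math. Soc. {\bf 4}, 156 (1972); A. H. Durfee, Adv. Math. {\bf 25}, 133 (1977).

\bibitem{Ranicki} A. Ranicki, \emph{Exact Sequences in the Algebraic Theory of Surgery} (Princeton University Press, 1981).

\bibitem{Gar} L. G{\aa}rding, Acta Math. {\bf 85}, 1 (1951); M. F. Atiyah, R. Bott and L. G{\aa}rding, Acta Math. {\bf 124}, 109 (1970).

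\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry} (Springer, 1977).

\bibitem{BW} V. Bargmann and E. P. Wigner, Proc. Natl. Acad. Sci. USA {\bf 34}, 211 (1948); for three dimensions, I. V. Tyutin and M. A. Vasiliev, Theor. Math. Phys. {\bf 113}, 1244 (1997).

\bibitem{KM} V. A. Kosteleck\'y and M. Mewes, Phys. Rev. D {\bf 66}, 056005 (2002).

\end{thebibliography}

\end{document}
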